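\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ii{\mathrm{i}}
\def\Aut{\mathrm{Aut}}
\def\mult{\mathrm{mult}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}

\newtheorem{thry}{Theorem}
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{lm}[thry]{Lemma}

\begin{document}

\title[Intrinsic weights and sharp lower bounds]{Intrinsic weights and sharp lower bounds for real lines in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

A smooth real cubic surface has three more hyperbolic lines than elliptic ones. Okonek and Teleman, and independently Finashin and Kharlamov, identified this difference with an Euler number and computed it in all dimensions. They obtained:

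\begin{pr}[\cite{OT}, \cite{FK}]\label{ot}
A generic real hypersurface of degree $2r-1$ in $\P^{r+1}$ contains at least $(2r-1)!!=1\cdot3\cdots(2r-1)$ real lines.
\end{pr}

For quintic threefolds Brazelton \cite{Br} has shown, by a certified computation, that this bound is attained. Two features of the proposition are our starting point:
\begin{enumerate}
\item It concerns one degree in each dimension, although the finite set which it counts has a counterpart in every degree $k\geq 2r-1$. Call a line {\it special} if it lies on the hypersurface, or meets it in at most $k-2r$ distinct complex points. For $k=2r-1$ these are the lines on the hypersurface. For $k>2r$ the special lines of a generic hypersurface are those which are tangent to it $2r$ times; for a plane curve they are the flex lines and the bitangents.
\item Its proof counts the zeros of a section. For $k>2r$ the zero section has to be replaced by a singular set with many real strata, and the signed count over one contact type is in general not invariant (compare \cite{MMO}).
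\end{enumerate}

This article has three goals:
\begin{enumerate}
\item to attach an {\it intrinsic weight} to each real special line, so that the sum of the weights does not depend on the hypersurface,
\item to determine the {\it exact minimum} of the number of real special lines in every degree and every dimension,
\item to deduce analogues in all dimensions of the theorems of Klein and M\"obius on real flexes.
\end{enumerate}

The first section is about real binary forms. We orient the strata defined by the multiplicities of the roots, describe their boundaries, and solve the resulting cycle condition by a recursion. The solutions are our weights. They have norm at most 1, which is what makes them useful for lower bounds. The second section shows that the weighted count is invariant.

In the third section we evaluate this count on a hypersurface for which no cancellation occurs. The result is Theorem \ref{main}. For $k\geq 2r$ put $j_0:=\lfloor k/2\rfloor-r$. Call a pair $(m,\nu)$ {\it basic} if $\nu$ is a partition with $j_0$ parts, $m+2|\nu|=k$, and $m\geq0$ is zero or odd. Let $\Aut\,\nu$ be the group which permutes the equal parts of $\nu$, and put
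\begin{equation}\label{N}
N(m,\nu):=\frac{k!!}{2^{j_0}|\Aut\,\nu|}\cdot
\begin{cases}1&\text{if } m=0,\\[1mm]
m\int_0^1x^{m-1}\prod_{i}(1-x^{2\nu_i})\,dx&\text{if $m$ is odd.}\end{cases}
\end{equation}
Then {\it the minimal number of real special lines of a generic real hypersurface of degree $k$ in $\P^{r+1}$ is exactly}
$$\cN(k,r):=\sum_{(m,\nu)\ \mathrm{basic}}N(m,\nu)\ .$$
For even $k$ this number is $2^r\,r!\binom{k/2}{r}\binom{k/2-1}{r}$. We also put $\cN(2r-1,r):=(2r-1)!!$. In the following table of $\cN(k,r)$ the bold entries are those of Proposition \ref{ot}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$k$&1&2&3&4&5&6&7&8&9\\ \hline
$r=1$&{\bf 1}&0&3&4&9&12&19&24&33\\ \hline
$r=2$&&&{\bf 3}&0&15&24&90&144&321\\ \hline
$r=3$&&&&&{\bf 15}&0&105&192&1050\\ \hline
\end{tabular}
\end{center}
\vspace{2mm}

The fourth section gives three applications, for $k>2r$.
\begin{enumerate}
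\item Let $I$ be the signed number of real lines with contact of order $2r+1$ at a real point, and $T$ that of real lines with contact of order $r+1$ at two conjugate points. Then
$$I+2T=k(k-2)\cdots(k-2r)\ .$$
For $r=1$ this corresponds to Klein's formula \cite{Kl}.
\item Every generic real hypersurface of odd degree has at least $(2r+1)!!$ lines which are tangent to it $2r$ times at {\it real} points. The same sharp bound holds for generic one-sided ${\mathcal C}^\infty$ hypersurfaces. Thus the double factorial bound persists without any hypothesis of degree or algebraicity.
\item For hypersurfaces of even degree whose real locus misses a hyperplane we find the minimum for each contact type separately. For types with odd multiplicities the condition on the real locus is not needed.
\end{enumerate}

Several earlier works are close to ours. The complex special lines are counted in \cite{FJ}. Generic real plane curves of even degree $k$ have at least $k(k-2)/2$ real bitangents \cite{BBG}, and one-sided ones have at least three real flexes \cite{Mo}. The idea of writing the Euler number of a circle bundle over a surface as a weighted count of singular fibres is Kazarian's \cite{Ka}; see also \cite{PST}, and \cite{Ig} for combinatorial formulas for powers of the Euler class. Our complex is a cyclic version, which also records non-real roots, of the complex of real polynomials in \cite{KSW}, and our recursion is an instance of homological perturbation. The identification of the oriented Grassmannian with a quadric was applied to real lines in \cite{FK}. Degenerations related to the one in the third section appear in \cite{ABM} for cubic surfaces and in \cite{BBG} for plane curves.

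The following questions are not settled here:
\begin{enumerate}
\item For $r\geq2$, what is the minimum for a single contact type in the cases left open in the fourth section?
\item What is the maximal number of real special lines for $k>2r$?
\end{enumerate}

\section{Real binary forms and their weights}

\subsection{Strata and orientations}

Let $W$ be a Euclidean plane, oriented by an orthonormal basis $(e_1,e_2)$. The {\it excess} of a non-zero form $g\in S^k(W^\vee)$ is $k$ minus the number of its distinct complex roots; the zero form has excess $k+1$. The excess is upper semicontinuous, and the forms of excess $c$ make up a submanifold $\Sigma^c$ of codimension $c$.

Evaluating on $\cos\phi\,e_1+\sin\phi\,e_2$, we regard $g$ as a function of $\zeta=e^{\ii\phi}$:
$$g=c_0+\sum_{a>0}(c_a\zeta^a+\bar c_a\bar\zeta^a)\ ,\qquad 0\leq a\leq k,\quad a\equiv k \pmod 2\ .$$
We orient $S^k(W^\vee)$ by the real coordinate $c_0$, present only for even $k$, and the complex coordinates $c_a$.

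Put $\ell_\theta:=\sin(\phi-\theta)$ and $q_u:=|1-u\zeta^2|^2$. Every definite quadratic form is a multiple of a unique $q_u$ with $|u|<1$, and $q_u=4\ell_\theta^2$ for $u=e^{-2\ii\theta}$. Hence every $g\ne0$ can be written as
\begin{equation}\label{fact}
g=\rho\prod_{i=1}^p\ell_{\theta_i}^{m_i}\prod_{i=1}^jq_{u_i}^{\nu_i}\ ,\qquad \rho\in\R^*,\quad\theta_1<\dots<\theta_p<\theta_1+\pi\ ,
\end{equation}
with distinct $u_i$ in the open unit disc. We call $w=(m_1,\dots,m_p;\nu)$ the {\it word} of this factorization, $p$ its length, and $M:=\sum m_i$ its {\it mass}. Here $\nu$ is an unordered partition. The excess is $c=k-p-2j$. The parameters in (\ref{fact}) are local coordinates on $\Sigma^c$, and we orient $\Sigma^c$ near $g$ by
$$\Theta:=\rho^k\,d\theta_1\wedge\dots\wedge d\theta_p\wedge d\rho\wedge\bigwedge_i\tfrac{\ii}{2}\,du_i\wedge d\bar u_i\ .$$

The only choice involved is that of $\theta_1$. Passing to $(\theta_2,\dots,\theta_p,\theta_1+\pi)$ multiplies $\rho$ by $(-1)^{m_1}$, and therefore $\Theta$ by $(-1)^{p-1}\varepsilon^{m_1}$, where $\varepsilon:=(-1)^{k+1}$.

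\begin{dt} Let $\cC_c$ be the $\Q$-vector space generated by the symbols $[w]$ of the words of degree $k$ and excess $c$, with the relations
\begin{equation}\label{rel}
[m_1,\dots,m_p;\nu]=(-1)^{p-1}\varepsilon^{m_1}[m_2,\dots,m_p,m_1;\nu]\ .
\end{equation}
\end{dt}

Thus $\Theta\otimes[w]$ does not depend on the factorization.

\subsection{The boundary operator}

We define operators $\sigma,\delta:\cC_{c+1}\to\cC_c$ which split, respectively delete, a letter:
\begin{align*}
\sigma[w]&:=\sum_i(-1)^{i-1}\sum_{\substack{a+b=m_i\\ a,b\geq1}}[m_1,\dots,m_{i-1},a,b,m_{i+1},\dots,m_p;\nu]\ ,\\
\delta[w]&:=\sum_{i:\ m_i\ \mathrm{even}}(-1)^{i-1}[m_1,\dots,\widehat{m_i},\dots,m_p;\nu\cup\{m_i/2\}]\ .
\end{align*}
Each signed term is compatible with (\ref{rel}). Put $D:=\sigma-\delta$.

One has $D^2=0$. Indeed, two splittings, or two operations on different letters, occur in both orders with opposite signs. The remaining terms split a letter and then delete an even piece $a$. This piece occurs once as the left and once as the right piece, again with opposite signs.

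\begin{lm}\label{bd} Let $g\in\Sigma^{c+1}$ be a non-zero form with word $w$. Near $g$ the space $S^k(W^\vee)$ is a product $\Sigma^{c+1}\times\R^{c+1}$, in which $\Sigma^c$ is the product of $\Sigma^{c+1}$ with a union of disjoint open arcs issuing from $0$. These sheets correspond to the terms of $D[w]$. Each sheet induces on $\Sigma^{c+1}$ the orientation $\Theta$ multiplied by the sign of its term.
\end{lm}

\begin{proof} Choose a real affine coordinate $X$ in which all roots of $g$ are finite. A form near $g$ factors smoothly into a constant and one monic polynomial for each root of $g$. The constant and the barycentres of the roots of these polynomials are coordinates along $\Sigma^{c+1}$. The centred polynomials give the transversal coordinates.

A nearby form lies in $\Sigma^c$ when it has exactly one more distinct root than $g$. Splitting a non-real root also splits its conjugate, so one real root must split in two. If its multiplicity is $m_i$, the centred polynomial is $(X+bx)^a(X-ax)^b$ with $a+b=m_i$, or $(X^2+x^2)^{m_i/2}$, where $x>0$. These are the arcs.

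To compare orientations, parametrize a sheet of the first kind by the angles $(\dots,\theta_i,\theta_i+x,\dots)$. Its orientation is $(-1)^i\,dx\wedge\Theta$. On a sheet of the second kind put $u=(1-x)e^{-2\ii\theta_i}$. The complex orientation of the $u$-disc is $dx\wedge d\theta_i$, so this sheet has orientation $(-1)^{i-1}dx\wedge\Theta$. In both cases the outward direction is $-\partial_x$.
\end{proof}

\subsection{The weights}

Assume now $k>2r$. In $\cC_{2r}$ one has $p\equiv k$ (mod 2). The words of length at most 1 in $\cC_{2r}$ are precisely the basic pairs $(m,\nu)$, where $m=0$ stands for the absence of real roots. Their symbols $[m;\nu]$ are linearly independent. We endow their span ${\mathcal B}$ with the $\ell^1$-norm for this basis.

\begin{pr}\label{weights} There is a linear map $\Pi:\cC_{2r}\to{\mathcal B}$ such that
\begin{enumerate}
\item $\Pi$ is the identity on ${\mathcal B}$, and $\Pi\circ D=0$,
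\item $\|\Pi[w]\|\leq1$ for every word $w$,
\item $\Pi[m_1,\dots,m_p;\nu]=\Pi[m_p,\dots,m_1;\nu]$, and this element involves only basic pairs whose partition contains all parts of $\nu$.
\end{enumerate}
\end{pr}

The proof uses a third operator $\mu:\cC_c\to\cC_{c+1}$. It vanishes on words of length at most 1. For $p\geq2$ it is a sum over the $p$ gaps between cyclically consecutive letters. The gap between $m_i$ and $m_{i+1}$, for $i<p$, contributes
$$(-1)^{i-1}[m_1,\dots,m_i+m_{i+1},\dots,m_p;\nu]\ ,$$
and the last gap is treated in the same way after applying (\ref{rel}).

\begin{lm}\label{lap} The operator $\mu$ is well defined. One has $(\sigma\mu+\mu\sigma)[w]=M[w]$, except when $p=1$ and $k$ is odd, in which case the left side vanishes.
\end{lm}

\begin{proof} The case $p=0$ is trivial. Fix $M\geq1$ and $\nu$, and let $(x_a)_{a\in\Z/M}$ be the standard basis of $\Q^M$. Let the generator of $\Z/M$ act on $\wedge^p\Q^M$ by $\varepsilon$ times the map induced by $x_a\mapsto x_{a+1}$. This is an action because $M\equiv k$ (mod 2). By (\ref{rel}), the assignment
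$$[m_1,\dots,m_p;\nu]\mapsto x_{m_1}\wedge x_{m_1+m_2}\wedge\dots\wedge x_M$$
identifies the span of the symbols of length $p\geq1$ with the coinvariants of $\wedge^p\Q^M$. Then $\sigma$ is exterior multiplication by $x:=\sum x_a$, and for $p\geq2$ the operator $\mu$ is contraction with $\sum x_a^*$. The anticommutator of these two operators is $M$.

If $k$ is even, $\wedge^0\Q^M$ has no coinvariants, so the same description holds for $p=1$. If $k$ is odd, then $[M;\nu]$ is represented by $x/M$, which is killed by $\sigma$.
\end{proof}

Put $J:=\delta\mu+\mu\delta$. It vanishes on words of length at most 1.

\begin{lm}\label{J} For $p\geq2$ the element $J[w]$ is the sum of the following terms. Each is computed after rotating $w$ by (\ref{rel}) so that the letters involved are consecutive.
\begin{enumerate}
\item For two cyclically consecutive letters $a,b$ with $a+b$ even: remove both, add the part $(a+b)/2$ to $\nu$, and take the sign $+$.
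\item If $p\geq3$, for three cyclically consecutive letters $a,c,b$ with $c$ even: replace them by the letter $a+b$, add the part $c/2$ to $\nu$, and take the sign $-$.
\end{enumerate}
In particular there are at most $M$ terms.
\end{lm}

\begin{proof} Consider a gap and an even letter not adjacent to it. Rotate $w$ so that the gap lies between $m_1$ and $m_2$, and let the letter be $m_i$. Merging and then deleting has sign $(-1)^{i-2}$, and the other order has sign $(-1)^{i-1}$. So these terms cancel.

There remain the terms which delete the merged letter, and those which merge across the gap created by a deletion. If $a=m_i$, their signs are $(-1)^{i-1}(-1)^{i-1}$ and $(-1)^i(-1)^{i-1}$ respectively. Their number is at most $p+\#\{i\,|\,m_i\text{ even}\}\leq M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}] Since $J$ lowers the length by 2, we can define $\Pi$ as the identity on ${\mathcal B}$, and recursively by
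\begin{equation}\label{rec}\Pi[w]:=\frac1M\,\Pi(J[w])\qquad\text{for }p\geq2\ .\end{equation}
Property (2) follows by induction from Lemma \ref{J}. In $\cC_{2r}$ the sign in (\ref{rel}) is $\varepsilon^{m_1+1}$, so reversal of words is well defined there. It commutes with $J$ by Lemma \ref{J}, and $J$ never removes a part from $\nu$. This gives (3).

The operator $\Delta:=D\mu+\mu D=\sigma\mu+\mu\sigma-J$ commutes with $D$, because $D^2=0$. By Lemma \ref{lap} it vanishes on ${\mathcal B}$ and equals $M-J$ on the other symbols of $\cC_{2r}$. Hence $\Pi\Delta=0$.

In $\cC_{2r+1}$ one has $p\not\equiv k$ (mod 2). Therefore $M>0$, and the exception in Lemma \ref{lap} does not occur. Thus $\Delta=M-J$ is triangular with respect to the length, with non-zero diagonal, and so it is bijective on $\cC_{2r+1}$. Now $\Pi D\Delta=\Pi\Delta D=0$ implies $\Pi D=0$.
\end{proof}

\noindent{\bf Example} ($r=1$, $k=5$): The basic symbols are $[3;1]$ and $[1;2]$. The recursion gives $\Pi[3,1,1;\emptyset]=\frac15[3;1]+\frac25[1;2]$ and $\Pi[2,2,1;\emptyset]=-\frac25[3;1]+\frac15[1;2]$.

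\section{Weighted counts of special lines}

\subsection{Intrinsic signs and weights}

Let $V$ be a real vector space of dimension $r+2$, with $r\geq1$, and $U$ the tautological bundle on the $2r$-dimensional Grassmannian $G_2(V)$. A form $f\in S^k(V^\vee)$ gives the section $s_f(W):=f|_W$ of $S^k(U^\vee)$. We write $\Sigma^c$ also for the union of the strata $\Sigma^c$ of all fibres.

\begin{dt} Let $k\geq2r-1$. A real line $\P(W)$ is special if $f|_W$ has excess at least $2r$. It is regular if the excess is $2r$ and $s_f$ is transversal to $\Sigma^{2r}$ at $W$. The form $f$ is regular if all its real special lines are regular.
\end{dt}

The sections $s_f$ generate the bundle, so regular forms are dense by Sard's theorem. Since $G_2(V)$ is compact, they form an open set, on which the number of real special lines is finite and locally constant. This is the meaning of ``generic'' in the introduction.

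Choose an inner product on $V$. We identify the Grassmannian of oriented planes with the isotropic quadric $Q\subset\P(V\otimes\C)$, by sending a plane with positive orthonormal basis $(e_1,e_2)$ to $[z]$, where $z:=\frac12(e_1-\ii e_2)$. Note that
\begin{equation}\label{z}\cos\phi\,e_1+\sin\phi\,e_2=\zeta z+\bar\zeta\bar z\ .\end{equation}
We give $Q$ its complex orientation.

Let $k>2r$, let $W\in Q$ define a regular special line, and choose a factorization (\ref{fact}) of $g=f|_W$, with word $w$. In a local orthonormal frame of $U$, the derivative of $s_f$ and the inclusion of $T_g\Sigma^{2r}$ give an isomorphism of oriented vector spaces
\begin{equation}\label{iso}T_WQ\oplus T_g\Sigma^{2r}\longrightarrow S^k(W^\vee)\ .\end{equation}
Here $\Sigma^{2r}$ is the stratum of the fibre. A change of frame modifies the derivative only by vectors tangent to $\Sigma^{2r}$. Let $\epsilon=\pm1$ be the sign of (\ref{iso}). Then
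$$\{W\}:=\epsilon[w]\in\cC_{2r}$$
does not depend on the factorization.

\begin{lm}\label{intr} Reversing the orientation of $W$ reverses $w$ and preserves $\epsilon$. The weight $\omega(l):=\Pi\{W\}$ depends only on the line $l=\P(W)$ and on the hypersurface.
\end{lm}

\begin{proof} Replacing $e_2$ by $-e_2$ conjugates $z$, the $c_a$ and the $u_i$. It replaces $\theta_i$ by $-\theta_{p+1-i}$ and $\rho$ by $(-1)^k\rho$. Hence $\epsilon$ is multiplied by $-1$ to the power
$$r+\lceil k/2\rceil+j+p(p+1)/2\ .$$
Since $k=2r+2j+p$, this exponent has the parity of $\lceil p/2\rceil+p(p+1)/2$, which is even. Proposition \ref{weights} (3) shows that $\omega(l)$ is unchanged.

The weight is independent of the inner product, because inner products form a connected set. Finally, replacing $f$ by $-f$ multiplies both $\Theta$ and the orientation of the fibre by $\varepsilon$.
\end{proof}

\subsection{Wall crossing}

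\begin{pr}\label{inv} Let $k>2r$, and let $\tau$ be a linear map on $\cC_{2r}$ with $\tau\circ D=0$. Then the sum $\sum_W\tau\{W\}$, taken over the special $W\in Q$, is the same for all regular forms.
\end{pr}

\begin{proof} Join two regular forms by $f_t=(1-t)f_0+tf_1+t(1-t)h$. For almost all $h$, the resulting section over $Q\times[0,1]$ is transversal to all $\Sigma^c$. It therefore misses the strata with $c\geq2r+2$, which include the zero section. The set $\Gamma$ of special pairs $(W,t)$ is compact. It consists of a smooth curve, the preimage of $\Sigma^{2r}$, and of finitely many interior vertices, the preimage of $\Sigma^{2r+1}$.

Give each piece of the curve the preimage orientation determined by $\Theta$, and the coefficient $\tau[w]$. By (\ref{rel}) this defines a 1-chain.

Consider a vertex with word $w'$. By transversality, projection to the factor $\R^{2r+1}$ of Lemma \ref{bd} is a chart of $Q\times[0,1]$ at this vertex. It identifies the edges of $\Gamma$ with the arcs of that lemma. Up to one sign common to all these edges, an edge enters or leaves the vertex according to the sign of its term in $D[w']$. So the boundary of our chain has coefficient $\pm\tau(D[w'])=0$ at the vertex.

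The boundary is therefore supported at $t=0$ and $t=1$. Its total degree, which vanishes, is up to sign the difference of the two sums.
\end{proof}

\section{The minimal number of real special lines}

Our main result is the following.

\begin{thry}\label{main} Let $\dim V=r+2$ and $k\geq2r-1$.
\begin{enumerate}
\item If $k>2r$, the weights of the real special lines of any regular form of degree $k$ satisfy $\|\omega(l)\|\leq1$ and
$$\sum_l\omega(l)=\sum_{(m,\nu)\ \mathrm{basic}}N(m,\nu)\,[m;\nu]\ .$$
\item Every regular form of degree $k$ has at least $\cN(k,r)$ real special lines.
\item There is a regular form of degree $k$, defining a smooth hypersurface, with exactly $\cN(k,r)$ real special lines.
\end{enumerate}
\end{thry}

We will evaluate the sum on the forms
\begin{equation}\label{F}F_t(x):=\sum_a t^a\,\|x\|^{k-a}h_a(x)\ ,\qquad 0<t\ll1\ .\end{equation}
In this section $a$ runs over the integers $0\leq a\leq k$ with $a\equiv k$ (mod 2), and $h_a$ is a general real form of degree $a$. For even $k$ we normalize $h_0=1$.

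\subsection{A holomorphic count on the quadric}

Let $k>2r$ and $\kappa:=\lfloor k/2\rfloor=r+j_0$. The polynomials
$$P_z(y):=\sum_a h_a(z)y^a$$
define a holomorphic section $P$ of the bundle $\cE:=\bigoplus_a\cO_Q(a)$, of rank $\kappa+1$. Every non-zero polynomial in a fibre can be written as
\begin{equation}\label{Y}c\,y^m\prod_{i=1}^j(1-v_iy^2)^{\nu_i}\ ,\qquad c\neq0,\quad m+2|\nu|=k\ ,\end{equation}
with distinct $v_i\in\C$, one of which may vanish. For fixed $(m,\nu)$ these polynomials form a complex submanifold $Y_{m,\nu}$ of codimension $\kappa-j$. It is invariant under rescaling of $y$, so it defines a submanifold of $\cE$.

\begin{lm}\label{hol} For general $h_a$ the section $P$ has no zeros, is transversal to all $Y_{m,\nu}$, and meets only those with $j\geq j_0$. Among those with $j=j_0$ it meets only the basic ones, each in $2N(m,\nu)/\max(m,1)$ points.
\end{lm}

\begin{proof} Complex forms generate $\cE$, and real forms are Zariski dense among them. The first assertions follow from Bertini's theorem, since $\dim_\C Q=r$. The $Y_{m,\nu}$ are cones, so the normalization $h_0=1$ is harmless. It forces $m=0$ for even $k$.

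Let $(m,\nu)$ be basic. Let $Z$ be the $j_0$-fold fibre product over $Q$ of the bundle of lines in $\cO\oplus\cO(2)$, and $L_i$ its tautological line bundles. Multiplication of polynomials embeds $\Lambda:=\cO(m)\otimes\bigotimes L_i^{\nu_i}$ as a subbundle of $\cE$. The quotient $\cE/\Lambda$ has rank $\kappa=\dim Z$. For general $h_a$, the section of $\cE/\Lambda$ induced by $P$ is transversal to zero. It does not vanish where two factors coincide, or where a factor is a multiple of $y^2$. So the number we seek is $\int_Zc_\kappa(\cE/\Lambda)$ divided by $|\Aut\,\nu|$.

Put $H:=c_1(\cO(1))$ and $\xi_i:=c_1(L_i)$. Then $c_\kappa(\cE/\Lambda)=R(mH+\sum\nu_i\xi_i)$, where $R(\eta)$ is the part of degree $\kappa$ of $\prod_a(1+aH)/(1+\eta)$. As polynomials in $H$,
$$R(aH)=H^\kappa\prod_{a'\neq a}a'\ .$$
Since $\xi_i(\xi_i-2H)=0$, integration over the $i$-th fibre sends a polynomial $\varphi(\xi_i)$ to the polynomial $(\varphi(0)-\varphi(2H))/2H$. Using $\int_QH^r=2$ we obtain
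$$\int_Zc_\kappa(\cE/\Lambda)=\frac{2}{2^{j_0}}\sum_{S\subset\{1,\dots,j_0\}}(-1)^{|S|}\prod_{a\neq a_S}a\ ,\qquad a_S:=m+2\sum_{i\in S}\nu_i\ .$$
For even $k$ only $S=\emptyset$ contributes, and the sum is $k!!$. For odd $k$ the sum is
$$k!!\sum_S\frac{(-1)^{|S|}}{a_S}=k!!\int_0^1x^{m-1}\prod_i(1-x^{2\nu_i})\,dx\ .$$
It remains to compare with (\ref{N}).
\end{proof}

\subsection{An extremal hypersurface}

\begin{pr}\label{ext} Let $k>2r$. For small $t>0$ the form $F_t$ is regular, and all its special $W\in Q$ have a basic word and $\epsilon=1$. The word $(m,\nu)$ occurs at exactly $2N(m,\nu)$ points of $Q$.
\end{pr}

\begin{proof} {\it Rescaling.} Let $\cP_k$ be the real vector space of polynomials $A=\sum_ac_ay^a$ with complex coefficients, where $c_0$ is required to be real. Put
$$\hat A:=c_0+\sum_{a>0}(c_ay^a+\bar c_ay'^a)\ \in\ \C[y,y']/(yy'-t^2)\ .$$
For $t>0$ the substitution $y=t\zeta$, $y'=t\bar\zeta$ identifies $\cP_k$ with the space of real binary forms of degree $k$, preserving orientations. By (\ref{z}), the restriction of $h_a$ to $W$ contains no power of $\zeta$ above $\zeta^a$, and $\zeta^a$ has coefficient $h_a(z)$. Hence, in a local orthonormal frame, $F_t|_W$ corresponds to a polynomial $P_{z,t}\in\cP_k$ which is smooth in $(z,t)$ up to $t=0$, with $P_{z,0}=P_z$.

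{\it Factorization.} Fix $[z_0]\in Q$ and write $P_{z_0}=c\,y^mB_0(y^2)$ as in (\ref{Y}). For $A\in\cP_m$ and a complex polynomial $B$ of degree at most $|\nu|$ with $B(0)=1$, define $\Psi_t(A,B)\in\cP_k$ by
$$\widehat{\Psi_t(A,B)}=\hat A\cdot B(y^2)\,\bar B(y'^2)\ .$$
This map is polynomial in $t$, and $\Psi_0(A,B)=A(y)B(y^2)$. Its source and target have dimension $k+1$. The derivative of $\Psi_0$ at $(cy^m,B_0)$ is injective: reducing $\dot AB_0(y^2)+cy^m\dot B(y^2)=0$ modulo $y^{m+1}$ gives $\dot A=0$, and then $\dot B=0$. By the implicit function theorem, for $(z,t)$ near $(z_0,0)$ we have $P_{z,t}=\Psi_t(A,B)$ with a unique $(A,B)$ near $(cy^m,B_0)$.

Write $B(y^2)=\prod_{b=1}^{|\nu|}(1-v'_by^2)$. The $v'_b$ are close to the $v_i$, so they take at least $j$ distinct values. For $t>0$ we get
$$F_t|_W=\hat A\cdot\prod_bq_{t^2v'_b}\ .$$
The two factors on the right have no common root. Indeed, let $A=\sum_{a\leq m}\alpha_ay^a$. At the root $y^{-2}=v$ of $q_{t^2v}$ one has
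$$y^{-m}\hat A=\sum_a\alpha_av^{(m-a)/2}+O(t^2)\ .$$
For $v$ bounded this is close to $c\ne0$. The other root of $q_{t^2v}$ is the conjugate one.

{\it The special lines.} It follows that $F_t|_W$ has at least $2j$ distinct roots for even $k$, and at least $2j+1$ for odd $k$. To be special it must have at most $2j_0$, respectively $2j_0+1$. So if $j>j_0$ there is no special $W$ near $z_0$.

Let $j=j_0$ and $k$ odd. Then $W$ is special if and only if the $v'_b$ take exactly $j_0$ values and $\hat A$ is the $m$-th power of a real linear form $\alpha y+\bar\alpha y'$. The second condition says that $A$ equals
$$A_{\alpha,t}:=\sum_{0\le i<m/2}\binom mi t^{2i}\alpha^{m-i}\bar\alpha^iy^{m-2i}\ .$$
In particular $\alpha$ is close to an $m$-th root of $c$. Since $m$ is odd, $\alpha$ is determined by $\hat A$ when $t>0$. Thus the special $W$ near $z_0$ correspond bijectively to the solutions $([z],\alpha,\tilde v)$ of
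\begin{equation}\label{eq}P_{z,t}=\Psi_t\Big(A_{\alpha,t},\prod_i(1-\tilde v_iy^2)^{\nu_i}\Big)\end{equation}
with $\alpha^m$ near $c$ and $\tilde v$ near $v$.

For $t=0$ the right side is $\alpha^my^m\prod(1-\tilde v_iy^2)^{\nu_i}$, which is an $m$-sheeted local parametrization of $Y_{m,\nu}$. By Lemma \ref{hol}, equation (\ref{eq}) then has exactly $m$ solutions in this region, all non-degenerate. The same holds for small $t>0$. We obtain $m$ regular special planes with word $(m,\nu)$.

For even $k$ the argument is the same, with $A_{\alpha,t}$ replaced by a real constant $\rho$ near 1. It gives one plane.

{\it The signs.} For $t>0$ the coordinates (\ref{fact}) are given by $u_i=t^2\tilde v_i$ and, for odd $k$, by $t\alpha=\rho^{1/m}e^{-\ii\theta}/2\ii$ with $\rho>0$. The complex orientation of the $\alpha$-plane is $d\theta\wedge d\rho$. So $\Theta$ is the standard orientation of the parameters $(\alpha,\tilde v)$, respectively $(\rho,\tilde v)$, and the sign of (\ref{iso}) can be computed at $t=0$.

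At $t=0$ we may pass to a holomorphic frame, because rescaling $y$ preserves $Y_{m,\nu}$. For odd $k$ the map is then complex linear. For even $k$ it is block triangular, with the entry $\partial c_0/\partial\rho=1$ and a complex linear block. Hence $\epsilon=1$.

The proposition now follows from the compactness of $Q$ and Lemma \ref{hol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $k>2r$. By Propositions \ref{inv} and \ref{ext}, for every regular form and every $\tau$ with $\tau\circ D=0$,
\begin{equation}\label{gen}\sum_{W\in Q\ \mathrm{special}}\tau\{W\}=2\sum_{(m,\nu)\ \mathrm{basic}}N(m,\nu)\,\tau[m;\nu]\ .\end{equation}
Take $\tau=\Pi$. Each line occurs twice, so Proposition \ref{weights} and Lemma \ref{intr} give (1). Taking norms gives (2). A small perturbation of $F_t$ which defines a smooth hypersurface gives (3).

For $k=2r$ the stratum $\Sigma^{2r}$ is empty, and there are no basic pairs. For $k=2r-1$ assertion (2) is Proposition \ref{ot}, which holds for all regular forms. In that degree $\cE$ has rank $r$, so $P$ has $2\cdot k!!$ transversal zeros. The same is then true of the rescaled section $P_{z,t}$, which gives (3).
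\end{proof}

The closed formula for even $k$ follows from $\sum_\nu j_0!/|\Aut\,\nu|=\binom{\kappa-1}{j_0-1}$, which is the number of compositions of $\kappa$ into $j_0$ parts.

As in \cite{OT}, regularity can be replaced by multiplicities. For $k\neq2r$ the complex binary forms of excess at least $2r$ form a variety of pure codimension $2r$. Let $\mult_l(f)$ be the local intersection number at $l$ of the complexified section with the associated subvariety of the bundle. It is taken to be $\infty$ if the intersection is not isolated.

\begin{co} Let $k\geq2r-1$, $k\neq2r$. If a real form $f$ of degree $k$ has finitely many real special lines, then $\sum_l\mult_l(f)\geq\cN(k,r)$.
\end{co}

\begin{proof} Take a regular form close to $f$. By compactness its real special lines are close to those of $f$. By conservation of number at most $\mult_l(f)$ of them are close to $l$.
\end{proof}

\section{Lines with prescribed contact}

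Throughout this section $k>2r$ and $f$ is regular. We will use the integral
\begin{equation}\label{beta}\int_0^1x^{a-1}(1-x^2)^j\,dx=\frac{2^jj!}{a(a+2)\cdots(a+2j)}\ .\end{equation}
For odd $k$ it gives $N(2r+1,1^{j_0})=(2r+1)!!$, independently of $k$.

\subsection{Klein's formula in every dimension}

Consider the real lines on which the only multiple root of $f$ is a real root of order $2r+1$, and those on which the only multiple roots are two conjugate roots of order $r+1$. All their letters are odd, so the sign in (\ref{rel}) is $+$. By Lemma \ref{intr} each such line has a well defined sign $\epsilon$. Let $I$ and $T$ be the sums of these signs over the two kinds of lines.

\begin{co} One has $I+2T=k(k-2)\cdots(k-2r)$.
\end{co}

\begin{proof} Let $\tau$ be 1 on the words of the first kind, 2 on those of the second kind, and 0 on all others. In $\tau(D[w])$ only letters equal to $2$ or $2r+2$ can contribute. Splitting and deleting a letter 2 leave the same multiple roots, so these terms cancel. If $w$ has a letter $2r+2$, all other roots are simple, and this letter contributes $\pm(1+1-2)$. Thus (\ref{gen}) applies.

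For even $k$ we get
$$I+2T=2N(0,(r+1,1^{j_0-1}))=k(k-2)\cdots(k-2r)\ .$$
For odd $k$ the first kind contributes $(2r+1)!!$, which settles the case $j_0=0$. If $j_0\geq1$, then by (\ref{beta}) the second kind contributes
$$2N(1,(r+1,1^{j_0-1}))=k(k-2)\cdots(k-2r)-(2r+1)!!\ .\qedhere$$
\end{proof}

\subsection{One-sided hypersurfaces}

\begin{co}\label{odd} If $k$ is odd, there are at least $(2r+1)!!$ real special lines on which all multiple roots of $f$ are real. This bound is attained in every odd degree $k>2r$.
\end{co}

\begin{proof} Take the coefficient of $[2r+1;1^{j_0}]$ in Theorem \ref{main} (1). By Proposition \ref{weights} only the lines in question contribute, and each contributes at most 1. Equality holds for $F_t$.
\end{proof}

For $k=2r+1$ these lines correspond to the real lines on the hypersurface $x_0^k=f$ in $\P^{r+2}$, and the bound is that of Proposition \ref{ot}. Since it does not depend on $k$, it passes to the differentiable category.

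A closed ${\mathcal C}^\infty$ hypersurface $X\subset\P(V)$ with non-zero class modulo 2 is the regular zero set of an odd function $\psi$ on the unit sphere. Call a line $l$ {\it $2r$-tangent} if the orders $m_i$ of the multiple zeros $\theta_i$ of $\psi$ on $l$ satisfy $\sum(m_i-1)\geq2r$; infinite values are allowed. Call it {\it regular} if equality holds and $(l,(\theta_i))$ is a non-degenerate solution of the square system
\begin{equation}\label{sys}\partial_\phi^a(\psi|_l)(\theta_i)=0\ ,\qquad0\leq a<m_i\ .\end{equation}
By multijet transversality, all $2r$-tangent lines of a generic $X$ are regular.

\begin{co} If all $2r$-tangent lines of $X$ are regular, there are at least $(2r+1)!!$ of them. This bound is sharp.
\end{co}

\begin{proof} Near a zero of order $m$, a ${\mathcal C}^\infty$-close function has zeros of total order at most $m$, by Rolle's theorem. They contribute at most $m-1$ to the sum $\sum(m_i-1)$. For $m\geq2$ equality requires a single zero of order $m$.

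It follows that being $2r$-tangent is a closed condition on $(\psi,l)$, and that near a regular line it is equivalent to (\ref{sys}). Hence $\psi$ has finitely many $2r$-tangent lines, and all nearby odd functions have the same number.

Now approximate $\psi$ by an odd polynomial. Make it homogeneous of some degree $k>2r$ using powers of $\|x\|^2$, and perturb it to a regular form. Corollary \ref{odd} gives the bound. The extremal hypersurfaces of Theorem \ref{main} attain it.
\end{proof}

\subsection{Single contact types in even degree}

The {\it contact type} of a special line is the partition of $k$ formed by the orders of all complex roots of $f$ on it. For even $k$ the form $F_t$ is positive definite, and it has no real special line whose type is not of the form $\nu\cup\nu$. For the remaining types we have:

\begin{co} Let $k$ be even and $\nu$ a partition of $k/2$ with $j_0$ parts. Suppose that all parts of $\nu$ are odd, or that the real zero set of $f$ misses a hyperplane. Then $f$ has at least
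$$\frac{k!!}{2^{j_0}|\Aut\,\nu|}$$
real lines of contact type $\nu\cup\nu$. In both cases the bound is sharp.
\end{co}

\begin{proof} Let $\gamma_1,\gamma_2,\dots$ be anticommuting generators of a Clifford algebra, with $\gamma_a^2=1$. In a word $w$ of contact type $\nu\cup\nu$ each letter occurs an even number of times. We put $\tau(w):=\gamma_{m_1}\cdots\gamma_{m_p}=\pm1$ for these words, and $\tau:=0$ for all others. In the formula for $D$ the splittings $(a,b)$ and $(b,a)$ cancel for $a\neq b$, and the splitting $(a,a)$ cancels the deletion. So $\tau\circ D=0$ holds on the level of words.

If all parts are odd, the sign in (\ref{rel}) is $+$ for these words. A scalar product of the $\gamma_a$ is invariant under cyclic permutation. Hence $\tau$ is defined on $\cC_{2r}$, and (\ref{gen}) applies.

In the second case we may assume that $f$ is positive on a hyperplane $E$. Such forms make up an open convex set containing $F_t$, and we take the path in the proof of Proposition \ref{inv} inside this set. Lines in $E$ carry no real roots. On any other oriented line we list the real roots starting from the point on $E$, which is never a root. This selects a word and an orientation $\Theta$ continuously along $\Gamma$, so that proof applies without using (\ref{rel}).

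In both cases $\sum_W\epsilon\,\tau(w)=2N(0,\nu)$, which gives the bound. It is attained by $F_t$.
\end{proof}

\noindent{\bf Example} ($r=2$): A generic real surface of even degree $k$ in $\P^3$ has at least $\frac12k(k-2)(k-4)$ real lines with two inflectional contacts. If its real locus is compact in $\R^3$, it also has at least $\frac18k(k-2)(k-4)(k-6)$ real quadritangent lines.

\end{document}
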